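# A finite-matrix proof that weak amenability of a dynamical system is the CBAP of its crossed product

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKee proved that a discrete C\*-dynamical system is weakly amenable if and only if its reduced crossed product has the completely bounded approximation property (CBAP), with equal constants. We give a short proof in which the main estimate comes from conjugating a finite matrix by a diagonal unitary. It uses no dilation theorem, transference theorem, coaction or absorption principle. The same proof gives the von Neumann algebra version, with equal constants, for every discrete group. This removes McKee's hypothesis that the group be weakly amenable and answers his question of when the two constants coincide.

## 1. The theorem

Let $\alpha$ be an action of a discrete group $G$ on a C\*-algebra $A\subseteq\mathcal B(H)$. On $\ell^2(G,H)$ put

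$$(\pi(a)\xi)(s)=\alpha_{s^{-1}}(a)\xi(s),\qquad (u_g\xi)(s)=\xi(g^{-1}s).$$

The map $\pi$ is an injective \*-homomorphism, hence completely isometric, and we write $a$ for $\pi(a)$. Then $u_gau_g^*=\alpha_g(a)$. Let $B_0=\operatorname{span}\{au_g:a\in A,\ g\in G\}$. We treat two cases together.

* **C\* case.** $B$ is the norm closure of $B_0$, that is, the reduced crossed product. Continuity and convergence refer to the norm topology.
* **W\* case.** $A$ is a von Neumann algebra on $H$, and $B$ is the weak\* closure of $B_0$, that is, the von Neumann crossed product. Continuity and convergence refer to the weak\* topology.

For $X=A$ or $B$, let $\mathcal F(X)$ be the space of continuous finite rank linear maps on $X$. These are the finite sums $\sum_j\phi_j(\cdot)b_j$, where $b_j\in X$ and the $\phi_j$ are continuous functionals. They are completely bounded, because

$$\|\phi(\cdot)b\|_{\rm cb}=\|\phi\|\,\|b\|.\tag{1}$$

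Let $\Lambda_{\rm cb}(B)$ be the infimum of the numbers $C$ for which there is a net $\rho_i\in\mathcal F(B)$ with

$$\|\rho_i\|_{\rm cb}\le C,\qquad \rho_i(x)\to x\quad(x\in B).$$

Here $\inf\emptyset=\infty$. The algebra $B$ has the *CBAP* (in the W\* case, the *weak\* CBAP*) if $\Lambda_{\rm cb}(B)<\infty$.

A finitely supported function $F:G\to\mathcal F(A)$ determines a unique map $S_F\in\mathcal F(B)$ with

$$S_F(au_g)=F(g)(a)\,u_g.$$

Formula (5) below gives this map explicitly. Thus $F$ is a Herz–Schur multiplier of the system in the sense of [MTT], with multiplier norm $\|S_F\|_{\rm cb}$. Let $\Lambda_{\rm cb}(A,G,\alpha)$ be the infimum of the numbers $C$ for which there is a net of finitely supported functions $F_i:G\to\mathcal F(A)$ with

$$\|S_{F_i}\|_{\rm cb}\le C,\qquad F_i(g)(a)\to a\quad(g\in G,\ a\in A).$$

The system is *weakly amenable* if this constant is finite. This is [M, Definition 4.1]. (In the W\* case that definition is phrased using the subalgebra on which the action is norm continuous, which is all of $A$ since $G$ is discrete.)

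**Theorem.** *In both the C\* case and the W\* case,*

$$\Lambda_{\rm cb}(A,G,\alpha)=\Lambda_{\rm cb}(B).$$

*In particular, the system is weakly amenable if and only if its crossed product has the CBAP, respectively the weak\* CBAP.*

No countability or separability is assumed, and in the C\* case $A$ need not be unital.

### Previous results

The case $A=\mathbb C$ is due to Haagerup [H]. The C\* case, for unital $A$, is McKee's main theorem [M, Theorem 4.3]. In the W\* case, [M, Theorem 4.6] states that weak amenability of the system implies the weak\* CBAP, and gives the converse when $G$ is weakly amenable. In [M, Remarks 4.7] the constants are shown to agree when $\Lambda_{\rm cb}(G)=1$, and McKee asks for a characterisation of when they agree.

The main step is to average a completely bounded map into a multiplier without increasing its norm. There are two existing arguments for this. Both occur in [M], and He, Todorov and Turowska [HTT] later gave each a separate, streamlined form.

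1. Dilate the map by the Haagerup–Paulsen–Wittstock theorem. Then apply the characterisation of Schur $A$-multipliers and the transference theorem from [MTT]. See [HTT, Proposition 3.3].
2. Use the dual coaction $B\to C_r^*(G)\otimes_{\min}B$, whose existence is a form of Fell's absorption principle. Then identify the multiplier with a compression, by a computation on $\ell^2(G)\otimes\ell^2(G)\otimes H$. See [HTT, Lemma 3.5].

### What is new

The lemma in Section 3 replaces these arguments by one identity between finite matrices, read off from the definition of $B$. In addition, the W\* case is, to my knowledge, new in this generality. The hypothesis on $G$ disappears because we perturb the functionals of a finite rank map rather than its range.

Several ingredients are borrowed. The averaging formula, and the perturbation of the range in the C\* case, are McKee's, following Haagerup. The entrywise expression in the lemma appears in [M] and [HTT] as the input to the dilation argument. Conjugation by a diagonal of group unitaries is used to test positivity in [MSTT, Theorem 2.8]. Approximation by finitely supported vector functionals is used for exactness by Ozawa [O, Lemma 2] and in [MT, Theorem 3.3]. The proof below does not rely on any result from these papers.

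## 2. Matrix notation

Write an operator $x$ on $\ell^2(G,H)$ as a matrix $[x_{s,t}]_{s,t\in G}$. For finite $K\subseteq G$, let $[x]_K=[x_{s,t}]_{s,t\in K}$. Since finitely supported vectors are dense, $\|x\|=\sup_K\|[x]_K\|$. The same holds for $n\times n$ matrices of such operators.

By definition,

$$(au_g)_{s,t}=\begin{cases}\alpha_{s^{-1}}(a)&\text{if }st^{-1}=g,\\0&\text{otherwise.}\end{cases}\tag{2}$$

So the entries of each $x\in B$ lie in $A$, and we regard them as elements of $B$ through $\pi$. The corner map $E(x)=x_{e,e}$ is continuous and completely contractive. Since $u_t(\delta_e\otimes\xi)=\delta_t\otimes\xi$,

$$x_{s,t}=E(u_s^*xu_t).\tag{3}$$

Let $P_g(x)=E(xu_g^*)u_g$ be the $g$-th Fourier term of $x$. By (2), $P_g$ is a continuous projection of $B$ onto $Au_g$ that vanishes on $Au_h$ for $h\ne g$. Moreover,

$$P_{st^{-1}}(x)=u_s\,x_{s,t}\,u_t^*.\tag{4}$$

Indeed, for $x=au_g$ this is (2), and both sides are linear and continuous in $x$.

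Finally, for finitely supported $F:G\to\mathcal F(A)$, the map $S_F$ is the finite sum

$$S_F(x)=\sum_g F(g)\big(E(xu_g^*)\big)\,u_g.\tag{5}$$

## 3. The proof

Say that $\rho\in\mathcal F(B)$ has *finite diagonal* if $P_g\rho P_g=0$ for all but finitely many $g$.

**Lemma.** *If $\rho$ has finite diagonal, then $S=\sum_gP_g\rho P_g$ satisfies $\|S\|_{\rm cb}\le\|\rho\|_{\rm cb}$.*

*Proof.* We have $P_g(Sx)=P_g(\rho(P_gx))$. Taking $g=st^{-1}$ and applying (4) and then (3) gives

$$(Sx)_{s,t}=E\big(u_s^*\,\rho(u_sx_{s,t}u_t^*)\,u_t\big).$$

For finite $K\subseteq G$, let $D$ be the unitary matrix $\operatorname{diag}(u_s)_{s\in K}$. The last identity says that

$$[Sx]_K=E^{(K)}\Big(D^*\,\rho^{(K)}\big(D\,[x]_K\,D^*\big)\,D\Big),$$

where the superscript $(K)$ means that a map is applied entrywise. Every operation on the right other than $\rho^{(K)}$ is completely contractive. So $x\mapsto[Sx]_K$ has cb norm at most $\|\rho\|_{\rm cb}$. Take the supremum over $K$. ∎

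*Proof of the Theorem.*

**Step 1: $\Lambda_{\rm cb}(B)\le\Lambda_{\rm cb}(A,G,\alpha)$.** Let $(F_i)$ be a net as in the definition of $\Lambda_{\rm cb}(A,G,\alpha)$, with bound $C$. Since $S_{F_i}\in\mathcal F(B)$ and $\|S_{F_i}\|_{\rm cb}\le C$, it suffices to show that $S_{F_i}x\to x$ for all $x\in B$.

In the C\* case this is immediate for $x\in B_0$, and follows for all $x$ from density and the uniform bound.

In the W\* case, (5) gives $P_gS_{F_i}x\to P_gx$ for every $g$. By (4), the bounded net $(S_{F_i}x)$ converges to $x$ entrywise. Hence it converges to $x$ weak\*.

**Step 2: the maps with finite diagonal are dense in $\mathcal F(B)$ for the cb norm.** They form a linear subspace, so it suffices to approximate a rank one map $\rho=\phi(\cdot)b$. For such a map,

$$P_g\rho P_g=\phi(P_g\,\cdot\,)\,P_g(b).$$

By (1), we may replace either $b$ or $\phi$ by a norm approximation.

In the C\* case, replace $b$ by an element of $B_0$. Then $P_g(b)=0$ for all but finitely many $g$.

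In the W\* case, $\phi$ is normal, so $\phi=\sum_k\langle\,\cdot\,\xi_k,\eta_k\rangle$ with $\xi_k,\eta_k\in\ell^2(G,H)$ and $\sum_k\|\xi_k\|\|\eta_k\|<\infty$. Approximate $\phi$ in norm by keeping finitely many terms and cutting their vectors down to a large finite set $K\subseteq G$. By (2), the new functional vanishes on $Au_g=P_g(B)$ for $g\notin KK^{-1}$.

**Step 3: $\Lambda_{\rm cb}(A,G,\alpha)\le\Lambda_{\rm cb}(B)$.** Let $(\rho_i)$ be a net as in the definition of $\Lambda_{\rm cb}(B)$, with bound $C$, and let $\varepsilon>0$. By Step 2, choose maps $\rho_{i,n}$ with finite diagonal such that $\|\rho_{i,n}-\rho_i\|_{\rm cb}<\varepsilon/n$ for $n\ge1$. Along the product directed set, $\rho_{i,n}(x)\to x$ for all $x\in B$. Define $F_{i,n}:G\to\mathcal F(A)$ by

$$F_{i,n}(g)(a)=E\big(\rho_{i,n}(au_g)\,u_g^*\big).$$

Then $F_{i,n}(g)(a)\to E(a)=a$. Also $F_{i,n}(g)(a)\,u_g=P_g\rho_{i,n}P_g(au_g)$, so $F_{i,n}$ is finitely supported and

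$$S_{F_{i,n}}=\sum_gP_g\rho_{i,n}P_g.$$

The Lemma gives $\|S_{F_{i,n}}\|_{\rm cb}\le C+\varepsilon$. Hence $\Lambda_{\rm cb}(A,G,\alpha)\le C+\varepsilon$. Let $\varepsilon\to0$ and take the infimum over $C$. ∎

## 4. Two remarks

1. The hypothesis removed in the W\* case is not automatic. For any $G$, the translation action on $\ell^\infty(G)$ has von Neumann crossed product $\mathcal B(\ell^2(G))$, whose constant is $1$. This includes groups that are not weakly amenable, such as $\mathbb Z^2\rtimes\mathrm{SL}(2,\mathbb Z)$ [H].

2. The inequality in the Lemma can be strict. For $A=\mathbb C$ and $h\neq e$, the map $\rho(x)=E(x)u_h$ has cb norm $1$, while $S=0$. The equality of these norms asserted within the proof of [M, Theorem 4.3] should therefore be read as an inequality, which is all that proof needs.

## References

Statement numbers in [M], [HTT], [MSTT] and [MT] refer to the arXiv versions.

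**[H]** U. Haagerup, *Group C\*-algebras without the completely bounded approximation property*, J. Lie Theory 26 (2016), 861–887.

**[HTT]** W. He, I. G. Todorov and L. Turowska, *Completely compact Herz–Schur multipliers of dynamical systems*, arXiv:2107.03386.

**[M]** A. McKee, *Weak amenability for dynamical systems*, Studia Math. 258 (2021), 53–70; arXiv:1612.01758.

**[MSTT]** A. McKee, A. Skalski, I. G. Todorov and L. Turowska, *Positive Herz–Schur multipliers and approximation properties of crossed products*, Math. Proc. Cambridge Philos. Soc. 165 (2018), 511–532; arXiv:1705.03300.

**[MTT]** A. McKee, I. G. Todorov and L. Turowska, *Herz–Schur multipliers of dynamical systems*, Adv. Math. 331 (2018), 387–438; arXiv:1608.01092.

**[MT]** A. McKee and L. Turowska, *Exactness and SOAP of crossed products via Herz–Schur multipliers*, arXiv:2002.05394.

**[O]** N. Ozawa, *Amenable actions and exactness for discrete groups*, C. R. Acad. Sci. Paris Sér. I Math. 330 (2000), 691–695.
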